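# A short proof of Voll's formula for the normal zeta functions of free class-2 nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Voll's explicit formula for the local normal zeta functions of the free class-2 nilpotent groups, for every rank and every prime. Dividing lattices by $p$ once gives a finite triangular system of linear equations, and back-substitution gives the formula term by term. The proof needs neither Birkhoff's formula nor the classification of pairs of partitions by overlap type. The same system yields the functional equation, the abscissa of convergence and the order of the pole.

## 1. Introduction

Let $G=F_{2,d}$ be the free nilpotent group of class 2 on $d\ge2$ generators. Let $p$ be a prime and $t=p^{-s}$. The local normal zeta function is
$$Z=\zeta^{\triangleleft}_{G,p}(s)=\sum_N|G:N|^{-s}\in\mathbb Z[[t]],$$
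where $N$ runs over the normal subgroups of $p$-power index.

### The theorem

Put $n=\binom d2$ and $\phi(i)=id-\binom{i+1}2=n-\binom{d-i}2$. Let
$$P=\{(i,j)\in\mathbb Z^2:\ 0\le i\le d,\ \ \phi(i)\le j\le n\},$$
and attach to each point of $P$ the monomial
$$x_{ij}=p^{\,i(d-i)+(n-j)(d+j-\phi(i))}\;t^{\,d-i+n-j}.$$
Thus $x_{dn}=1$, and every other $x_{ij}$ is divisible by $t$. As usual, $\zeta_{\mathbb Z_p^m}(s)=\prod_{k=0}^{m-1}(1-p^kt)^{-1}$.

Gaussian binomials are taken at $p^{-1}$:
$${a\brack b}=\frac{(a)!}{(b)!\,(a-b)!},\qquad (a)!=\prod_{k=1}^a(1-p^{-k}).$$
They are zero unless $0\le b\le a$. The space $\mathbb F_p^a$ has $p^{b(a-b)}{a\brack b}$ subspaces of dimension $b$.

The *Igusa function* is
$$F_m(\xi_1,\dots,\xi_{m-1})=\sum_{r\ge0}\ \sum_{0<a_1<\dots<a_r<m}{m\brack a_r}\cdots{a_2\brack a_1}\prod_{k=1}^r\frac{\xi_{a_k}}{1-\xi_{a_k}},$$
where the term $r=0$ is $1$. We evaluate it at the interior points of vertical and horizontal segments of $P$:
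$$F(i,j\to i,l)=F_{l-j}(x_{i,j+1},\dots,x_{i,l-1}),\qquad F(i,l\to k,l)=F_{k-i}(x_{i+1,l},\dots,x_{k-1,l}).$$

**Theorem A** (Voll [9, Theorem 4]). *For all $d\ge2$ and all primes $p$,*
$$Z=\frac{\zeta_{\mathbb Z_p^d}(s)}{1-p^{dn}t^{d+n}}\sum_{I,J}A_{I,J}.$$
*The sum is over all $h\ge0$ and all*
$$I=\{i_1<\dots<i_h\}\subseteq\{1,\dots,d-2\},\qquad J=\{j_1<\dots<j_h\}\subseteq\{1,\dots,n-1\}$$
*with $\phi(i_r)\le j_r$ for every $r$. With $i_0=j_0=0$ and $j_{h+1}=n$,*
$$
\begin{aligned}
A_{I,J}=\frac{F(i_h,j_h\to i_h,n)}{\zeta_{\mathbb Z_p^{i_h}}(s)}\prod_{r=1}^h\bigg(&{j_{r+1}-\phi(i_r)\brack j_r-\phi(i_r)}{d-i_{r-1}\brack d-i_r}\frac{x_{i_rj_r}}{(1-x_{i_rj_r})(1-x_{i_{r-1}j_r})}\\
&\times F(i_{r-1},j_{r-1}\to i_{r-1},j_r)\,F(i_{r-1},j_r\to i_r,j_r)\bigg).
\end{aligned}
$$

Only the notation differs from [9]. There $n$ is called $d'$, and the numerical data are defined through an auxiliary total order. Written out, they are
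$$X_j=x_{i_r,j}\quad(j_r\le j<j_{r+1}),\qquad Y_i=x_{i,j_r}\quad(i_{r-1}<i\le i_r),\qquad Y'_{i_r}=x_{i_{r-1},j_r}.$$

### Previous proofs

Grunewald, Segal and Smith [7] reduced the computation of $Z$ to counting pairs of lattices, and showed that $Z$ is a rational function of $p$ and $t$. From that reduction, Voll's proof takes three steps.

1. It records the elementary divisors of the two lattices as two partitions, and counts the pairs with given partitions. This uses Birkhoff's formula for the number of subgroups of given type in an abelian $p$-group [2, 3].
2. It sorts the pairs of partitions by an overlap invariant $(I,J)$.
3. It evaluates a nested multiple series for each value of the invariant.

Carnevale, Schein and Voll [4] extended the computation to a large class of Lie rings and their base extensions. They also use Birkhoff's formula and overlap types, which they encode by Dyck words as in [8]. These are the proofs known to me.

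### What is new

Theorem A is Voll's, and the contribution here is its proof. We record one integer for each lattice, its rank modulo $p$. A single count of subspaces then shows that the resulting generating functions satisfy a closed finite system.

**Proposition B.** *We have $Z=\sum_{(i,j)\in P}z_{ij}$, where $z_{dn}=1$ and*
$$z_{ij}=x_{ij}\sum_{l\ge j}{l-\phi(i)\brack j-\phi(i)}\sum_{k\ge i}{k\brack i}z_{kl}\qquad\text{for all }(i,j)\in P.\tag{1}$$

Here and below, such sums run over points of $P$ only.

This system replaces all three steps. There is no sum over partitions and no overlap invariant. The sets $I$ and $J$ appear by themselves, as the summation indices in back-substitution. Sections 2 and 3 contain the whole proof of Theorem A. They use only the Smith and Hermite normal forms and the number of subspaces of $\mathbb F_p^a$.

Section 4, which is not needed for Theorem A, derives the remaining results of [9] directly from (1). It avoids the reciprocity theorem for Igusa functions, the computer algebra, and the determination of integral points on an elliptic curve used there.

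Lemma 1 and the diagonal description of $\Lambda\wedge V$ in Lemma 3 go back to [7], and we reprove both. Treating an abelian $p$-group one layer at a time is also a classical idea. It underlies Birkhoff's formula and the Markov chains of Fulman [6] and Evans [5], and Lemma 2 is a one-layer count of this kind. The point here is that one layer suffices, because dividing by $p$ commutes with taking commutators.

## 2. The linear system

Identify $G/G'$ with $V=\mathbb Z^d$, and the central subgroup $G'$ with $W=\bigwedge^2V\cong\mathbb Z^n$, so that the commutator becomes the wedge product. A *lattice* in a free abelian group is a subgroup of $p$-power index.

A pair of lattices $\Lambda\le V$, $M\le W$ is *admissible* if $M$ contains the subgroup $\Lambda\wedge V$ generated by all $\lambda\wedge v$ with $\lambda\in\Lambda$, $v\in V$. The *weight* of the pair is $|V:\Lambda|^{-s}\,|W:M|^{d-s}$.

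**Lemma 1.** *$Z$ is the total weight of the admissible pairs.*

*Proof.* A subgroup $N$ of $p$-power index determines lattices $\Lambda=NG'/G'$ and $M=N\cap G'$, and $|G:N|=|V:\Lambda|\,|W:M|$. Since $[N,G]=\Lambda\wedge V$, the subgroup $N$ is normal exactly when $(\Lambda,M)$ is admissible.

Fix an admissible pair, and let $\Gamma$ be the preimage of $\Lambda$ in $G$. Then $\Gamma/M$ is abelian. The subgroups $N$ giving this pair correspond to the splittings of $\Gamma/M\to\Lambda\cong\mathbb Z^d$. A splitting is an arbitrary choice of lifts of $d$ basis vectors, so there are $|W:M|^d$ of them. ∎

For a subgroup $A$ of $E=\mathbb Z^m$, put
$$A^+=\{e\in E:\ pe\in A\},\qquad \rho(A)=\dim_{\mathbb F_p}(A+pE)/pE.$$
Note that $A\subseteq A^+$ and $pA^+=A\cap pE$.

**Lemma 2.** *Let $B\le E$ be a lattice, and let $C\le E$ be a subgroup with $C^+\subseteq B$. Put $b=\rho(B)$ and $c=\rho(C)$. The number of lattices $A\supseteq C$ with $A^+=B$ and $\rho(A)=a$ is*
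$$p^{(a-c)(m-a)}{b-c\brack a-c},$$
*and each of them has index $p^{m-a}$ in $B$.*

*Proof.* Work in $B/pB\cong\mathbb F_p^m$. The kernel $K$ of the natural map $B/pB\to E/pE$ has dimension $m-b$.

The condition $A^+=B$ is equivalent to $A\cap pE=pB$. It therefore says that $pB\subseteq A\subseteq B$ and that $A/pB$ meets $K$ trivially. In that case $\dim A/pB=\rho(A)$, which gives the index. Likewise $C\subseteq B$ and $C\cap pE=pC^+\subseteq pB$, so the image of $C$ meets $K$ trivially and has dimension $c$.

Factor out the image of $C$. We must count the $(a-c)$-dimensional subspaces of $\mathbb F_p^{b-c}\oplus K$ that meet $K$ trivially. They are the graphs of the linear maps to $K$ from $(a-c)$-dimensional subspaces of $\mathbb F_p^{b-c}$. Their number is
$$p^{(a-c)(b-a)}{b-c\brack a-c}\cdot p^{(a-c)(m-b)}.\qquad∎$$

**Lemma 3.** *For every lattice $\Lambda\le V$,*
$$(\Lambda\wedge V)^+=\Lambda^+\wedge V\qquad\text{and}\qquad\rho(\Lambda\wedge V)=\phi(\rho(\Lambda)).$$

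*Proof.* Choose a basis $(e_k)$ of $V$ such that $\Lambda$ has basis $(p^{a_k}e_k)$. Then $\Lambda\wedge V$ has basis $(p^{\min(a_k,a_l)}e_k\wedge e_l)_{k<l}$. The operation $+$ replaces each exponent $a$ by $\max(a-1,0)$, and this commutes with taking minima. The function $\rho$ counts zero exponents. If $i$ of the $a_k$ are zero, then $n-\binom{d-i}2$ of the minima are zero. ∎

**Proof of Proposition B.** Call $(\rho(\Lambda),\rho(M))$ the *type* of an admissible pair. It lies in $P$ by Lemma 3. Let $z_{ij}$ be the total weight of the admissible pairs of type $(i,j)$. Then $Z=\sum z_{ij}$ by Lemma 1. The only pair of type $(d,n)$ is $(V,W)$, so $z_{dn}=1$.

By Lemma 3, the map $(\Lambda,M)\mapsto(\Lambda^+,M^+)$ preserves admissibility. Fix an admissible pair $(\Lambda_1,M_1)$ of type $(k,l)$. We count its admissible preimages of type $(i,j)$.

- Lemma 2, with $B=\Lambda_1$ and $C=0$, gives $p^{i(d-i)}{k\brack i}$ choices for $\Lambda$.
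- For each of these, $C=\Lambda\wedge V$ satisfies $C^+=\Lambda_1\wedge V\subseteq M_1$ and $\rho(C)=\phi(i)$. So Lemma 2, with $B=M_1$, gives $p^{(j-\phi(i))(n-j)}{l-\phi(i)\brack j-\phi(i)}$ choices for $M$.

The weight of each preimage is $t^{d-i}(p^dt)^{n-j}$ times that of $(\Lambda_1,M_1)$. The powers of $p$ and $t$ multiply to $x_{ij}$. Summing over $(\Lambda_1,M_1)$ gives (1). ∎

## 3. Solving the system

We compute in the field $\mathbb Q((t))$. Igusa functions are what back-substitution produces along a line.

**Lemma 4.** *Let $g_b=\xi_b/(1-\xi_b)$ for $0<b<m$, and let $g_m$ be arbitrary. Suppose that*
$$y_a=\sum_{a<b\le m}{b\brack a}(g_by_b+w_b)\qquad(0\le a\le m).$$
*Then*
$$y_a=\sum_{a<b\le m}{b\brack a}F_{b-a}(\xi_{a+1},\dots,\xi_{b-1})\,w_b.$$

*Proof.* Substitute the equation into itself until no $y$ remains on the right. The coefficient of $w_b$ is
$$\sum_{r\ge0}\ \sum_{a<a_1<\dots<a_r<b}{b\brack a_r}\cdots{a_2\brack a_1}{a_1\brack a}\,g_{a_1}\cdots g_{a_r}.$$
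The product of binomials equals ${b\brack a}{b-a\brack a_r-a}\cdots{a_2-a\brack a_1-a}$, because both products telescope to
$$\frac{(b)!}{(a)!\,(a_1-a)!\,(a_2-a_1)!\cdots(b-a_r)!}.\qquad∎$$

The next lemma is the well-known abelian case. It accounts for the factors $\zeta_{\mathbb Z_p^m}(s)$ in Theorem A.

**Lemma 5.** *For $0\le i<d$,*
$$\frac{F(i,n\to d,n)}{1-x_{in}}=\frac{\zeta_{\mathbb Z_p^d}(s)}{\zeta_{\mathbb Z_p^i}(s)}.$$

*Proof.* Put $m=d-i$, and let $S$ be the sum of $|\mathbb Z^m:A|^{i-s}$ over all lattices $A\le\mathbb Z^m$. There are $\prod_kp^{ke_k}$ Hermite normal forms with diagonal $(p^{e_0},\dots,p^{e_{m-1}})$. Hence $S=\prod_{k=0}^{m-1}(1-p^{i+k}t)^{-1}$, which is the right side.

Now let $S_a$ be the part of $S$ with $\rho(A)=a$, so that $S_m=1$. Put $y_a=\sum_{b>a}{b\brack a}S_b$. Lemma 2 with $C=0$ gives
$$S_a=\xi_a(S_a+y_a),\qquad\text{where }\ \xi_a=p^{a(m-a)}(p^it)^{m-a}=x_{i+a,n}.$$
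So Lemma 4 applies with $w_m=1$ and all other $w_b=0$. It gives $y_0=F(i,n\to d,n)$. Thus $S=S_0+y_0=y_0/(1-\xi_0)$ is also the left side. ∎

**Proof of Theorem A.** Separate the two directions in (1) by setting
$$y_{ij}=\sum_{k>i}{k\brack i}z_{kj},\qquad u_{ij}=\sum_{l>j}{l-\phi(i)\brack j-\phi(i)}(z_{il}+y_{il}).\tag{2}$$
With subscripts omitted, (1) reads $z=x(z+y+u)$.

For $(i,j)=(0,0)$, all the binomials in (2) equal $1$. Also $y_{00}=0$, because $\phi(k)>0$ for $k>0$. Hence
$$Z=z_{00}+u_{00},\qquad z_{00}=x_{00}Z,\qquad Z=\frac{u_{00}}{1-x_{00}}.\tag{3}$$

At points other than $(d,n)$, put $g=x/(1-x)$ and $w=gu$. Put $g_{dn}=0$ and $w_{dn}=1$. The relation $z=x(z+y+u)$ can now be written in two ways:
$$z=gy+w\quad\text{on all of }P,\qquad\qquad z+y=gu+\frac y{1-x}\quad\text{away from }(d,n).$$
Insert the first into the first equation of (2), and the second into the second. Both equations then have the form in Lemma 4: the first along a horizontal line with $a=i$, the second along a vertical line with $a=j-\phi(i)$. Therefore, for $i<d$,
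$$y_{il}=\sum_{k>i}{k\brack i}F(i,l\to k,l)\,w_{kl},\qquad u_{ij}=\sum_{l>j}{l-\phi(i)\brack j-\phi(i)}F(i,j\to i,l)\,\frac{y_{il}}{1-x_{il}}.$$
Together these give $u_{ij}=\sum_{k>i,\ l>j}R(i,j;k,l)\,w_{kl}$, where
$$R(i,j;k,l)={l-\phi(i)\brack j-\phi(i)}{k\brack i}\frac{F(i,j\to i,l)\,F(i,l\to k,l)}{1-x_{il}}.$$
Since $w_{kl}=g_{kl}u_{kl}$ except that $w_{dn}=1$, repeated substitution yields
$$u_{00}=\sum\ \prod_{r=1}^{h+1}R(i_{r-1},j_{r-1};i_r,j_r)\ \prod_{r=1}^hg_{i_rj_r}.\tag{4}$$
The sum is over all sequences $(0,0)=(i_0,j_0),\dots,(i_{h+1},j_{h+1})=(d,n)$ in $P$ that increase strictly in both coordinates. These are exactly the pairs $(I,J)$ of the theorem, because $\phi(i_h)\le j_h<n$ forces $i_h\le d-2$.

In each term of (4), make three simplifications.

- The binomial ${j_1\brack 0}$ from $r=1$ is $1$.
- We have $\prod_{r=1}^{h+1}{i_r\brack i_{r-1}}=\prod_{r=1}^h{d-i_{r-1}\brack d-i_r}$, since both sides equal $(d)!\big/\prod_{r=1}^{h+1}(i_r-i_{r-1})!$.
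- By Lemma 5, the factor $F(i_h,n\to d,n)/(1-x_{i_hn})$ from $r=h+1$ is $\zeta_{\mathbb Z_p^d}(s)/\zeta_{\mathbb Z_p^{i_h}}(s)$.

The term is now $\zeta_{\mathbb Z_p^d}(s)A_{I,J}$, factor for factor. Since $x_{00}=p^{dn}t^{d+n}$, the theorem follows from (3). ∎

## 4. The functional equation and the pole

Let $\zeta_G^\triangleleft(s)=\prod_p\zeta^\triangleleft_{G,p}(s)$ be the global normal zeta function. Voll deduced the following from Theorem A. We deduce it from (1).

**Theorem C** (Voll [9, Theorem 3]).

(a) *As a rational function of $p$ and $t$,*
$$Z(p^{-1},t^{-1})=(-1)^{d+n}p^{\binom{d+n}2}t^{2d+n}Z(p,t).$$

(b) *The abscissa of convergence of $\zeta_G^\triangleleft(s)$ is*
$$\alpha=\max\left(\{d\}\cup\left\{\frac{(n-j)(d+j)+1}{d+n-j}:\ 0<j<n\right\}\right).$$

(c) *The function $\zeta_G^\triangleleft(s)$ has a simple pole at $s=\alpha$.*

### Proof of (a)

We invert a triangular matrix. Adin and Bauer [1] use related zeta and Möbius matrices to prove reciprocity for skew Hall–Littlewood–Schubert series.

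Treat $p$ and $t$ as indeterminates, and let a bar denote inversion of both. Write (1) as $z=XUHz$, where $X=\operatorname{diag}(x_{ij})$ and, for a vector $f$ indexed by $P$,
$$(Hf)_{ij}=\sum_{k\ge i}{k\brack i}f_{kj},\qquad (Uf)_{ij}=\sum_{l\ge j}{l-\phi(i)\brack j-\phi(i)}f_{il}.$$
The matrix $XUH$ is triangular and has exactly one diagonal entry equal to $1$. So its fixed vectors are the multiples of $z$.

Put $\varepsilon_a=(-1)^ap^{\binom a2}$. By the standard $q$-binomial inversion formula, the matrix with $(a,b)$ entry ${b\brack a}$, for $0\le a,b\le m$, has an inverse with $(a,b)$ entry
$$(-1)^{b-a}p^{-\binom{b-a}2}{b\brack a}=\varepsilon_a\,\overline{{b\brack a}}\,\varepsilon_b^{-1}.$$
Let $D=\operatorname{diag}(\varepsilon_i\varepsilon_jx_{0j})$ and $D'=DX^{-1}$. For fixed $j$, the entries of $D$ are proportional to $\varepsilon_i$. For fixed $i$, the entries of $D'$ are proportional to $\varepsilon_jp^{-j\phi(i)}$, and hence to $\varepsilon_{j-\phi(i)}$. Thus $D\bar HD^{-1}=H^{-1}$ and $D'\bar UD'^{-1}=U^{-1}$. Since $\bar X=X^{-1}$, it follows that
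$$D\,\overline{XUH}\,D^{-1}=U^{-1}X^{-1}H^{-1}.$$

So $D\bar z$ is fixed by $HXU$, and $H^{-1}D\bar z$ is fixed by $XUH$. Hence $D\bar z$ is a multiple of $Hz$. The coordinate $(d,n)$ shows that the multiplier is $\varepsilon_d\varepsilon_nt^d$. By (3) and $y_{00}=0$, the coordinate $(0,0)$ then reads
$$\bar Z=\varepsilon_d\varepsilon_nt^dx_{00}Z.$$
This is (a), because $\binom d2+\binom n2+dn=\binom{d+n}2$. ∎

### Proof of (b) and (c)

For $\pi\in P^*=P\setminus\{(d,n)\}$, write $x_\pi=p^{e_\pi-f_\pi s}$ and $\sigma_\pi=(e_\pi+1)/f_\pi$. The numbers listed in (b) are $\sigma_{d-1,n}=d$ and $\sigma_{0j}$ for $0<j<n$.

**Lemma 6.** *The maximum of $\sigma$ on $P^*$ is $\alpha$, and it is attained at only one point.*

*Proof.* Put $a=d-i$ and $b=n-j$, so that $1\le a\le d$ and $0\le b\le\binom a2$. Then
$$\sigma_{ij}=d+\frac{\nu(a,b)}{a+b},\qquad \nu(a,b)=b\Big(\tbinom a2-b\Big)-a^2+1.$$
We have $\nu(1,0)=0$, and $\nu(a,b)\le\frac14\binom a2^2-a^2+1<0$ for $a=2,3,4$. This settles the case $d\le4$.

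Let $d\ge5$, and let $(a,b)$ be a maximum point. Since $\nu(5,5)=1$, we have $\nu(a,b)>0$. This forces $2<b<\binom a2$, and so
$$\frac{\nu(a,b)}{a+b}<\frac{b(a-1)}2-a\le(b-2)a-1=\nu(a+1,b)-\nu(a,b).$$
If $a<d$, the point $(a+1,b)$ would therefore give a larger value. Hence $a=d$ and $0<b<n$, and the maximum is $\alpha$.

For uniqueness, put $m=d+b$ and $\kappa=\frac12d^2(d+3)-1$. Then
$$\frac{\nu(d,b)}m=n+2d-m-\frac\kappa m,$$
which is strictly concave in $m>0$. Two maximum points would have to be consecutive integers $m$ and $m+1$. That gives $\kappa=m(m+1)$, or
$$d^2(d+3)=2(m^2+m+1).\tag{5}$$
This is the elliptic curve in [9]. Congruences suffice to rule it out.

The right side of (5) is not divisible by $4$. It is not divisible by $9$ either, since $4(m^2+m+1)=(2m+1)^2+3$ and $-3$ is not a square modulo $9$. So every prime $\ell\mid d$ exceeds $3$ and divides $m^2+m+1$. Then $m$ has order $3$ modulo $\ell$, and $\ell\equiv1\pmod3$. Hence $d\equiv1\pmod 3$, and the left side of (5) is $1$ modulo $3$. But the right side is $0$ or $2$ modulo $3$. ∎

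Back-substitution in (1) gives
$$Z=\sum_Sc_S\prod_{\pi\in S}\frac{x_\pi}{1-x_\pi},$$
where $S$ runs over the chains of $P^*$ in the coordinatewise order. Here $c_\emptyset=1$, and each $c_S$ is a fixed product of Gaussian binomials. In particular $c_S>0$ and $c_S=1+O(p^{-1})$.

Let $\omega$ be the maximum point from Lemma 6. Choose $0<\delta<\frac12$ so small that, whenever $\operatorname{Re}s>\alpha-\delta$, we have $|x_\omega|\le p^{-1/2}$ and $|x_\pi|\le p^{-1-\delta}$ for all other $\pi\in P^*$. Uniformly on this half-plane,
$$(1-x_\omega)Z=1+(c_{\{\omega\}}-1)x_\omega+O(p^{-1-\delta})=1+O(p^{-1-\delta}).$$
The product $\Phi(s)$ of these factors over all primes is therefore holomorphic there. Every factor is positive at $s=\alpha$, so $\Phi(\alpha)>0$.

Consequently the Dirichlet series converges for $\operatorname{Re}s>\alpha$, and
$$\zeta_G^\triangleleft(s)=\zeta(f_\omega s-e_\omega)\,\Phi(s),$$
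where $\zeta$ is the Riemann zeta function. The right side has a simple pole at $s=\alpha$. This proves (b) and (c). ∎
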